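\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\hM}{\widehat{\mathcal{M}}}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[Collapse of hyperbolic cone-structures]{Deformations of hyperbolic
cone-structures: the collapsing case without a length bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study sequences of hyperbolic cone-manifolds with a fixed topological type
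$(M,\Sigma)$ and cone angles at most $2\pi$. Barreto proved that if $M$ is
irreducible and such a sequence collapses while the length of $\Sigma$ stays
bounded, then $M$ is Seifert fibered or a $Sol$ manifold. We remove both
hypotheses: a closed orientable $3$-manifold carries a collapsing sequence if
and only if it is a graph manifold. We also show that Barreto's conclusion can
fail for irreducible $M$ only if the length of a component grows at least
logarithmically in the inverse of the injectivity radius while its cone angle
tends to $2\pi$, and that this rate is attained. The main tool is a bound for
the volume of a neighborhood of $\Sigma$ which does not involve its length.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed, connected and orientable $3$-manifold and let
$\Sigma=\Sigma_1\sqcup\ldots\sqcup\Sigma_l$ be a nonempty link in $M$. A
\emph{hyperbolic cone-manifold} $\cM$ with topological type $(M,\Sigma)$ is
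given by a hyperbolic metric on $M-\Sigma$ whose completion is $M$ and which
has the form
\[
d\rho^2+(\alpha_j/2\pi)^2\sinh^2\!\rho\,d\theta^2+\cosh^2\!\rho\,dz^2,
\qquad \theta\in\RR/2\pi\ZZ,
\]
in cylindrical coordinates about $\Sigma_j$. The \emph{cone angles} $\alpha_j$
will always belong to $(0,2\pi]$. We write $\cL_{\cM}(\Sigma_j)$ for the length
of $\Sigma_j$, and $r(\cM)$ for the supremum of the injectivity radii of the
incomplete manifold $\cM-\Sigma$ at its points.

These structures are locally parametrized by their cone angles \cite{HK}.
Thurston asked whether the cone angle about a simple closed geodesic of a closed
hyperbolic manifold can be decreased from $2\pi$ to $0$, and Kojima \cite{Koj}
showed that angles at most $\pi$ can always be decreased to $0$. For larger
angles one has to understand how the structures degenerate. We are concerned
with the following kind of degeneration, defined as in \cite{Bar}.

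\begin{definition}
A sequence $M_i$ of hyperbolic cone-manifolds with topological type
$(M,\Sigma)$ \emph{collapses} if $r_i=r(M_i)$ converges to zero. The cone angle
of $M_i$ along $\Sigma_j$ is denoted by $\alpha_{ij}$.
\end{definition}

The main theorem of Barreto \cite{Bar} states that if $M$ is irreducible, the
sequence $M_i$ collapses and
\begin{equation}\label{length}
\sup_{i,j}\cL_{M_i}(\Sigma_j)<\infty,
\end{equation}
then $M$ is Seifert fibered or a $Sol$ manifold. The non-collapsing case is
treated in \cite{Bar2}, again under hypothesis \eqref{length}. Without this
hypothesis the general theory of collapse under a lower curvature bound
\cite{SY} does not apply directly, since it requires balls of small volume:
a priori, $r_i$ could tend to zero merely because $\Sigma$ becomes dense in a
three dimensional limit. In the opposite direction, collapsing families have
been constructed on certain $Sol$ and Seifert fibered spaces; see
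\cite{HPS}, \cite{Por} and \cite{Dan}.

We call $M$ a \emph{graph manifold} if it can be cut along tori into circle
bundles over compact surfaces. The tori may be compressible, and the class is
closed under connected sums. Let $\|M-\Sigma\|$ be the simplicial volume of the
exterior of $\Sigma$ relative to its boundary. Our principal result is the
following.

\begin{theorem}\label{main}
A closed orientable $3$-manifold $M$ admits a collapsing sequence of hyperbolic
cone-manifolds, singular along some fixed link, if and only if $M$ is a graph
manifold. More precisely:
\begin{enumerate}
\item[i.] There is a universal constant $c>0$ such that, if $M$ is not a graph
manifold, every hyperbolic cone-manifold $\cM$ with topological type
$(M,\Sigma)$ satisfies
\[
r(\cM)\geq\frac{c}{1+\|M-\Sigma\|}.
\]
\item[ii.] Suppose that $M$ is irreducible and is neither Seifert fibered nor a
$Sol$ manifold. If $M_i$ is a collapsing sequence with topological type
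$(M,\Sigma)$, then for every large $i$ there is an index $j$ such that
\[
\cL_{M_i}(\Sigma_j)\geq\frac{1}{150\,l}\log\frac1{r_i}
\qquad\text{and}\qquad 2\pi-\alpha_{ij}\leq r_i^{1/13}.
\]
\item[iii.] If $M$ is a graph manifold, there are a link $\Sigma$ and a
collapsing sequence $M_i$ with topological type $(M,\Sigma)$ such that, for
all $j$,
\[
\cL_{M_i}(\Sigma_j)=O\Big(\log\frac1{r_i}\Big)
\qquad\text{and}\qquad 2\pi-\alpha_{ij}\geq r_i^{4}.
\]
\end{enumerate}
\end{theorem}

Part (ii) contains Barreto's theorem, which is not used in the proof. It shows
that \eqref{length} can be replaced by
$\cL_{M_i}(\Sigma_j)=o(\log(1/r_i))$, and that no condition is needed on the
components whose angles stay away from $2\pi$. By (iii), $o$ cannot be replaced
by $O$. We have not optimized the numerical constants.

Parts (i) and (ii) rest on the following estimate.

\begin{theorem}\label{tube}
For every hyperbolic cone-manifold $\cM$ with topological type $(M,\Sigma)$ and
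every $s\in(0,1/4]$, the $s$-neighborhood of $\Sigma$ satisfies
\[
\Vol B_{\cM}(\Sigma,s)\leq 36\pi\,s\,\|M-\Sigma\|.
\]
\end{theorem}

In the setting of Thurston's question we obtain the next corollary. That
collapse does not occur there was known from \cite{Bar} under hypothesis
\eqref{length}.

\begin{corollary}\label{thurston}
Let $M_i$ be a sequence of hyperbolic cone-manifolds with topological type
$(M,\Sigma)$. If $M$ is hyperbolic, then $M_i$ does not collapse. For any $M$,
if $(M_i,p_i)$ converges in the Hausdorff-Gromov sense to a three dimensional
space $Z$ and the singular loci converge to $\Sigma_Z\subset Z$, then
$\Sigma_Z$ has locally finite two dimensional Hausdorff measure. In particular
it is nowhere dense.
\end{corollary}

We also show that a sequence with fixed topological type collapses exactly when
its total volume tends to zero (Corollary \ref{volume}).

\section{Metric Geometry}

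The letters $c$ and $C$ denote positive universal constants, which may change
from line to line. The volume of a ball of radius $t$ in $\HH^3$ is denoted by
$V(t)$. We use two coverings associated with $\cM$. The universal cover of $M$
has curvature bounded below, and the completed universal cover of $M-\Sigma$
has curvature bounded above.

\subsection{The lower curvature bound}

Let $\hM$ be the universal cover of $M$ with the lifted cone metric, and let
$\widehat\Sigma_j$ be the preimage of $\Sigma_j$. Four known Riemannian theorems
carry over to cone-manifolds as follows.

\begin{proposition}\label{lower}
There are universal constants $\mu\in(0,1/2)$ and $C$ such that:
\begin{enumerate}
\item[a.] In $\cM$ and in $\hM$, the ratio $\Vol B(x,t)/V(t)$ is nonincreasing
and at most $1$. A ball of radius $R$ is covered by at most $Ce^{4R}$ sets of
diameter less than $\mu$.
\item[b.] For $x\in\cM$, the image of $\pi_1(B(x,\mu))\to\pi_1(B(x,1))$ is
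virtually nilpotent.
\item[c.] If $0<\eta\leq1$ and all unit balls of $\cM$ have volume at most
$\eta^3/C$, then $\cM$ has a finite cover of multiplicity at most $3$ by
connected open sets of diameter less than $\eta/3$.
\item[d.] For $y\in\hM$ and every $j$, we have
$(2\pi-\alpha_j)\operatorname{length}(\widehat\Sigma_j\cap B(y,1))\leq C$.
\end{enumerate}
\end{proposition}

\begin{proof}
We smooth the metric near each component with $\kappa=\alpha_j/2\pi<1$. Fix a
cutoff function $\chi(\rho)$, equal to $1$ near $0$ and supported in an embedded
tube. Replace $\kappa\sinh\rho$ by a function $f$ obtained from
\[
\min\{\sinh\rho,\ \kappa\sinh(\rho+\varepsilon\chi(\rho))\}
\]
by rounding its corner, which lies at $\rho=O(\varepsilon)$, so that
$f''\leq f$ there. The curvature operator of the new metric is diagonal, with
entries $-f''/f$, $-1$ and $-(f'/f)\tanh\rho$. Near the axis, where $\chi=1$, we
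have $f''\leq f$ and hence $f'/f\leq\coth\rho$. Thus the sectional curvature is
everywhere at least $-1-O(\varepsilon)$. Distances and volumes converge
uniformly to those of $\cM$ as $\varepsilon\to0$.

Now (a) follows from the Bishop-Gromov inequality and the usual packing
argument, and (b) follows from the generalized Margulis lemma of Fukaya and
Yamaguchi \cite[Appendix 2]{FY}. Assertion (c) follows from Guth's theorem
\cite{Gu}: if all balls of some radius $R$ in a closed Riemannian $3$-manifold
have volume at most $cR^3$, then it maps to a $2$-complex with fibers of
diameter at most $R$.

Finally, Petrunin \cite{Pet} proved that the integral of the scalar curvature
over a unit ball of a complete manifold with sectional curvature at least $-1$
is bounded above in terms of the dimension. For our metrics,
$\mathrm{Scal}+12$ is nonnegative, and it is at least $2(f-f'')/f$ near the
corner, where $f'$ drops by $1-\kappa+o(1)$. Its integral is therefore at least
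$2(2\pi-\alpha_j)-o(1)$ per unit length of $\widehat\Sigma_j$. This gives (d).
\end{proof}

\subsection{The upper curvature bound}

Put $N=\cM-\Sigma$. The underlying manifold of $N$ admits a complete hyperbolic
metric of finite volume \cite[Theorem 1.2.1]{Koj}. Hence $\pi_1(N)$ is torsion
free, the peripheral tori are incompressible, and every virtually nilpotent
subgroup of $\pi_1(N)$ is cyclic or peripheral.

Let $\tN$ be the universal cover of $N$, with the lift of the incomplete metric,
and let $X$ be its completion. Then $X-\tN$ is a countable union of
\emph{singular lines}. Fix $\delta>0$ such that the closed $3\delta$-tubes about
the components of $\Sigma$ are embedded and disjoint. The developing map extends
to $D:X\to\HH^3$ and sends each singular line $\ell$ isometrically onto a
geodesic. It identifies the $3\delta$-tube about $\ell$, minus $\ell$, with the
universal cover of the $3\delta$-tube about $D(\ell)$, minus $D(\ell)$.

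The space $X$ is $\mathrm{CAT}(-1)$. Indeed, a tube about $\ell$ is a chain of
convex wedges glued along their sides, so it is $\mathrm{CAT}(-1)$ by
Reshetnyak's theorem. As $X$ is complete and simply connected, the
Cartan-Hadamard theorem applies \cite[II.11.1 and II.4.1]{BH}.

Define the \emph{straight simplex} $[p_0,\ldots,p_k]$ in $X$ as the geodesic
cone from $p_k$ over $[p_0,\ldots,p_{k-1}]$. It is a Lipschitz map, by convexity
of the metric. By its area we always mean the area, counted with multiplicity,
of the part mapped into $\tN$. Ruled triangles in such completed coverings were
used by Soma \cite{So2}. We need the following form of the usual area bound.

\begin{lemma}\label{triangle}
A straight triangle has area at most $\pi$. Moreover, it contains a point $m$,
called its center, such that the integral of $d_X(m,\cdot)$ over the triangle is
at most $C$.
\end{lemma}

\begin{proof}
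Let the triangle be the cone from $o$ over a unit speed geodesic $\gamma$. We
may assume that $o\notin\gamma$. Put $d(y)=d_X(o,\gamma(y))$, let $y_0$ minimize
$d$, and set $m=\gamma(y_0)$. For $y\neq y_0$, the triangle with vertices
$o,m,\gamma(y)$ has angle at least $\pi/2$ at $m$. By comparison, its angle at
$\gamma(y)$ is at most the angle of parallelism of $|y-y_0|$. The first
variation formula gives $\sqrt{1-d'(y)^2}\leq1/\cosh(y-y_0)$ almost everywhere.

Let $\sigma(y,t)$ be the point of $[o,\gamma(y)]$ at distance $t$ from $o$. Then
$|\partial_t\sigma|=1$, and comparison for the triangles
$o,\gamma(y),\gamma(y+\varepsilon)$ gives
\[
|\partial_y\sigma|\leq\frac{\sinh t}{\sinh d(y)}\sqrt{1-d'(y)^2}
\leq\frac{e^{-(d(y)-t)}}{\cosh(y-y_0)}.
\]
Since $d_X(m,\sigma(y,t))\leq d(y)-t+|y-y_0|$, both assertions follow by
integration.
\end{proof}

We shall also use a classical fact: in a nonpositively curved disk, the interior
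parallel curves are not longer than the boundary (see \cite{Ha} and
\cite[Chapter 1]{BZ}). We state it in integrated form.

\begin{theorem}[Fiala, Hartman]\label{fiala}
Let $\Delta$ be a compact Riemannian disk of nonpositive curvature whose
boundary is smooth and has length $L$. The set of points of $\Delta$ at distance
at most $t$ from $\partial\Delta$ has area at most $tL$.
\end{theorem}

\section{Sequences of Hyperbolic cone-manifolds}

We first prove Theorem \ref{tube}, and then the three parts of Theorem
\ref{main}.

\subsection{Preliminary results}

The plan is to obtain an isoperimetric inequality near the singular lines by
applying Theorem \ref{fiala} to plane sections of $\tN$, and to combine it with
the straightening argument of Gromov and Thurston \cite[Chapter 6]{Th}. For
simply connected surfaces, the corresponding inequality in terms of the inradius
was used by Osserman \cite{Oss}. So we first show that the sections are simply
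connected. This is an analogue of the Lefschetz type theorem for two-convex
domains in \cite{Gr2}.

\begin{lemma}\label{slice}
Let $P\subset\HH^3$ be a plane whose circle at infinity contains no endpoint of
any of the geodesics $D(\ell)$. Then every component of $S=D^{-1}(P)\cap\tN$ is
homeomorphic to $\RR^2$.
\end{lemma}

\begin{proof}
Let $h$ be the hyperbolic sine of the signed distance to $P$, so that
$|\nabla h|\geq1$. We also write $h$ for $h\circ D$. Along $D(\ell)$ we have
$h=ae^z+be^{-z}$ with $ab\neq0$, and $h$ is proper on every closed tube about
$D(\ell)$. If $ab<0$, the restriction of $h$ to $D(\ell)$ has no critical point.
If $ab>0$ it has exactly one, denoted by $m_\ell$, which is a nondegenerate
minimum of $|h|$. In that case there are coordinates centered at $m_\ell$ in
which
\[
D(\ell)=\{x_1=x_2=0\},\qquad h=h(m_\ell)\pm(x_1+x_3^2),
\]
the sign being that of $h(m_\ell)$. To find them, extend a Morse coordinate
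$x_3$ from the line and define $x_1$ by this formula; then $dx_1\neq0$ at
$m_\ell$ because $dh\neq0$.

Using a partition of unity, choose a smooth vector field $Y_\ell$ on $\HH^3$
such that:
\begin{itemize}
\item $Y_\ell$ is tangent to $D(\ell)$ and equals $-\nabla h$ outside the
$\delta$-tube about $D(\ell)$;
\item $dh(Y_\ell)<0$ everywhere, except at $m_\ell$ when this point exists;
\item near $m_\ell$ we have
$Y_\ell=\mp\big((x_1^2+x_2^2)\partial_1+x_3\partial_3\big)$.
\end{itemize}
Let $Y$ be the vector field on $\tN$ which is the pullback of $Y_\ell$ in the
$3\delta$-tube about each $\ell$, and is $-\nabla h$ elsewhere. An orbit of $Y$
meets $S$ at most once, and transversally. Hence the union $W$ of the orbits
meeting $S$ is open, and the projection $\Pi:W\to S$ along the orbits is a
submersion.

Call an orbit \emph{exceptional} if, in the tube about some $\ell$, it contains
a lift of the half-axis $\{x_1<0,\ x_2=x_3=0\}$. There are countably many such
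orbits, so they meet $S$ in a countable set $Q$.

\medskip\noindent\textbf{Claim 1.} \emph{If $p\notin W$ and $h(p)>0$, then the
forward orbit of $p$ eventually stays in the tube about a line $\ell$, and its
developed image converges to $m_\ell$, where $h(m_\ell)>0$.}

\smallskip
The function $h$ stays positive along the orbit, so the part of the orbit outside
the $\delta$-tubes has length at most $h(p)$. The orbit cannot eventually avoid
these tubes, for it would then converge to a point of $\tN$, where $Y\neq0$. It
therefore eventually stays in a single $2\delta$-tube. There it develops onto an
orbit of $Y_\ell$ which lies in a compact set and misses the invariant line
$D(\ell)$. This orbit exists for all positive time, and $dh(Y_\ell)$ vanishes at
its limit points. The claim follows.

\medskip\noindent\textbf{Claim 2.} \emph{If $p_k\in W$ converges to
$p\in\tN-W$, then a subsequence of $\Pi(p_k)$ converges to a point of $Q$.}

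\smallskip
By symmetry suppose that $h(p)>0$, and let $\ell$ be given by Claim 1. After
flowing for a fixed time, we may assume that $p$ and the $p_k$ lie over a small
coordinate box about $m_\ell$ on which $h>0$. The flow preserves $x_2$ in this
box. We must have $x_1(p)=t>0$ and $x_2(p)=0$, whereas $x_2(p_k)\neq0$ for large
$k$ because $p_k\in W$. Pass to a subsequence on which $x_2(p_k)$ has constant
sign. The orbit of $p_k$ reaches $\{x_1=-t\}$ at a point $p_k'$, after a time
\[
\int_{-t}^{x_1(p_k)}\frac{dx_1}{x_1^2+x_2(p_k)^2}\longrightarrow\infty .
\]
Hence $x_3(p_k')\to0$. Along the way, the variation of the argument of
$(x_1,x_2)$ converges to $\pi$ or to $-\pi$. Thus $p_k'$ converges in $\tN$ to a
point $p'$ of an exceptional orbit.

If $p'\in W$, then $\Pi(p_k)=\Pi(p_k')\to\Pi(p')\in Q$. Otherwise we repeat the
argument with $p'$ and obtain a line $\ell'$ with $h(m_{\ell'})<h(m_\ell)$. Then
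$\ell'\neq\ell$, so the orbit of $p'$ travels a distance at least $\delta$
outside the $\delta$-tubes, and $0<h(m_{\ell'})\leq h(m_\ell)-\delta$. The
process therefore stops after finitely many steps, which proves the claim.

\medskip
Let $g:S\to S^1$ be any smooth map, and choose a regular value
$\zeta\notin g(Q)$. By Claim 2, the cooriented surface
$\Lambda=(g\circ\Pi)^{-1}(\zeta)$ is a closed subset of $\tN$. The degree of $g$
on a loop in $S$ is the intersection number of this loop with $\Lambda$, and it
vanishes since $\tN$ is simply connected. Thus $H^1(S;\ZZ)=0$. The components of
$S$ immerse in $P$, so they are noncompact surfaces and have free fundamental
groups. Hence they are planes.
\end{proof}

Fix $s\in(0,1/4]$, and let $T_s\subset\tN$ be the set of points at distance less
than $s$ from the singular lines. Given $p\in\tN$, say that a plane $P$ through
$D(p)$ is \emph{blocked at $p$} if some geodesic issuing from $p$ and contained
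in $D^{-1}(P)$ reaches a singular line within length $3s$. In the next lemma one
must allow for the singular lines hiding one another from $p$.

\begin{lemma}\label{blocked}
If $p\in T_s$, a uniformly chosen plane through $D(p)$ is blocked at $p$ with
probability at least $1/3$.
\end{lemma}

\begin{proof}
Use the Klein model with $D(p)=0$. Let $B$ be the closed Euclidean ball of radius
$b=\tanh3s$ about $0$, and note that $b\geq2\tanh s$. Let $K$ be the set of
$w\in B$ such that the segment $[0,w]$ has no lift to $\tN$ starting at $p$. This
set is compact, and it contains a point $w_0$ with $|w_0|\leq b/2$.

Every $w\in K-\partial B$ is the midpoint of a nondegenerate segment contained in
$K$. If $w$ is not the first point of $K$ on $[0,w]$, a radial segment will do.
Otherwise the lift of $[0,w)$ converges to a point of a singular line $\ell$. For
$w'\in D(\ell)$ close to $w$, the lift of $[0,w')$ follows that of $[0,w)$ into
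the tube about $\ell$, and then also converges to $\ell$. So $w'\in K$.

Let $K_0$ be the component of $K$ containing $w_0$. By the previous paragraph,
the extreme points of its convex hull lie in $K_0\cap\partial B$. Hence $w_0$ is
a convex combination of points $w_1,\ldots,w_n\in K_0\cap\partial B$. Since
$\langle w_0,w_1\rangle\leq b^2/2$, some $w_k$ makes an angle at least $\pi/3$
with $w_1$. A plane through $0$ separates $w_1$ from $w_k$ with probability at
least $1/3$. Such a plane meets the connected set $K_0$, so it is blocked.
\end{proof}

For a function $u$ of bounded variation on $\tN$, we denote its variation measure
by $|\nabla u|$.

\begin{proposition}\label{isop}
Every $u\in L^1(\tN)$ of bounded variation satisfies
\[
\int_{T_s}|u|\leq9s\int_{\tN}|\nabla u|
\qquad\text{and}\qquad
\int_{\tN}|u|\leq\frac12\int_{\tN}|\nabla u|.
\]
\end{proposition}

\begin{proof}
Suppose first that $u$ is smooth with compact support in $\tN$. Almost every
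plane $P$ satisfies the hypothesis of Lemma \ref{slice}. For such a plane, let
$S_P=D^{-1}(P)\cap\tN$, and let $A_P\subset S_P$ be the set of points at which
$P$ is blocked. For almost every $t>0$, the set $\Omega=S_P\cap\{|u|\geq t\}$ is
a compact surface with smooth boundary. By Lemma \ref{slice}, its boundary
circles bound disks in $S_P$, and these disks cover $\Omega$. A geodesic which
reaches a singular line must leave any such disk. So Theorem \ref{fiala} gives
\[
\operatorname{area}(\Omega\cap A_P)\leq3s\operatorname{length}(\partial\Omega),
\]
and the coarea formula yields $\int_{A_P}|u|\leq3s\int_{S_P}|\nabla u|$.

Integrate this inequality against the invariant measure $dP$ on planes. On the
homogeneous space of pairs $(x,P)$ with $x\in P$, the product of $dP$ with the
area of $P$ is proportional to the product of the volume of $\HH^3$ with the
uniform probability on planes through $x$. This identity is local, so it lifts
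to $\tN$. With Lemma \ref{blocked} we get
$\frac13\int_{T_s}|u|\leq3s\int|\nabla u|$, which is the first inequality. The
second follows by integration by parts, because the gradient of a Busemann
function pulls back under $D$ to a unit vector field of divergence $2$.

A general $u$ is an $L^1$ limit of smooth functions whose total variations
converge to that of $u$ (the partition of unity argument of
\cite[\S5.2.2]{EG} works on any Riemannian manifold). So it suffices to
approximate a smooth $u\in W^{1,1}(\tN)$ by compactly supported functions. On
each radial segment of a tube we have
\[
\int_0^\delta|u|\,d\rho\leq
C(\delta)\int_0^\delta(|u|+|\partial_\rho u|)\,\rho\,d\rho .
\]
Thus $|u|/\rho$ is integrable on the union of the $\delta$-tubes, and
$\varepsilon^{-1}\int_{\{\rho\leq2\varepsilon\}}|u|\to0$. Cutting $u$ off between
$\rho=\varepsilon$ and $\rho=2\varepsilon$ therefore changes it little in
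$W^{1,1}$. The complement of the open $\varepsilon$-tubes covers a compact
manifold with boundary, so its intrinsic distance is proper, and we can use this
distance to cut off at infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tube}]
Let $E$ be the exterior of $\Sigma$, and let $q:(E,\partial E)\to(M,\Sigma)$
collapse the boundary meridians and identify the interior of $E$ with $N$. It
lifts to an equivariant map from the universal cover of $E$ to $X$, which sends
each boundary component to a singular line.

Take a real relative fundamental cycle $\sum a_k\tau_k$ of $E$. Lift $\tau_k$,
map its vertices to $X$, and let $\sigma_k$ be the straight simplex they span.
The geodesic homotopy to the straight simplices is equivariant and compatible
with faces, and it preserves the singular lines because they are convex. Hence
$\sum a_k\sigma_k$ projects to a cycle representing the fundamental class in
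$H_3(M,\Sigma;\RR)$.

For $p\in\tN$, let $u_k(p)$ be the number of preimages of $p$ under $\sigma_k$,
counted with the sign of the Jacobian. By the area formula, $u_k\in L^1(\tN)$,
and for every $\phi\in C_c^\infty(N)$, with lift $\tilde\phi$,
\begin{equation}\label{degree}
\int_N\phi=\sum_k a_k\int_{\tN}\tilde\phi\,u_k .
\end{equation}
If $\beta$ is a compactly supported $2$-form on $\tN$, Stokes' formula gives
$\int u_k\,d\beta=\int_{\partial\sigma_k}\beta$. So $u_k$ has bounded variation,
and $|\nabla u_k|$ is dominated by the sum of the area measures of the four faces
of $\sigma_k$. By Lemma \ref{triangle}, its mass is at most $4\pi$.

If $0\leq\phi\leq1$ and $\phi$ is supported in $B_{\cM}(\Sigma,s)$, then
\eqref{degree} and Proposition \ref{isop} give
$\int\phi\leq36\pi s\sum|a_k|$. Take the supremum over $\phi$ and the infimum
over cycles.
\end{proof}

From now on put $\nu=1+\|M-\Sigma\|$.

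\begin{lemma}\label{balls}
Every unit ball of $\cM$ has volume at most $C\sqrt{\nu\,r(\cM)}$.
\end{lemma}

\begin{proof}
Let $v=\Vol B(x,1)\leq V(1)<6$ and $s=v/(72\pi\nu)<1/4$. By Theorem \ref{tube},
there is $y\in B(x,1)$ with $d(y,\Sigma)\geq s$. Since $B(x,1)\subset B(y,2)$,
Proposition \ref{lower}(a) gives $\Vol B(y,s/2)\geq cvs^3$. It suffices to show
that the injectivity radius $\iota$ of $N$ at $y$ is at least $csv$, and we may
assume that $\iota<s/4$.

Let $\tilde y\in\tN$ be a lift of $y$. Since $X$ is $\mathrm{CAT}(-1)$, the ball
$B(\tilde y,s)$ is isometric to a ball of $\HH^3$. So some nontrivial
$g\in\pi_1(N)$ moves $\tilde y$ by at most $2\iota$. The elements $g^k$ with
$0\leq k\leq s/(4\iota)$ are distinct, and they map $B(\tilde y,s/2)$ into
$B(\tilde y,s)$. Each point of $B(y,s/2)$ thus has at least $s/(4\iota)$
preimages in $B(\tilde y,s)$. Consequently
$\frac{s}{4\iota}\,cvs^3\leq V(s)\leq Cs^3$, as required.
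\end{proof}

\subsection{Proof of Theorem \ref{main}}

\subsubsection{Case where $M$ is not a graph manifold}

Suppose that $\nu\,r(\cM)$ is smaller than a suitable universal constant. By
Lemma \ref{balls} and Proposition \ref{lower}(b),(c), the manifold $M$ has an
open cover of multiplicity at most $3$ by sets whose fundamental groups have
virtually nilpotent, hence amenable, image in $\pi_1(M)$. By Gromov's vanishing
theorem \cite[\S3.1]{Gr1}, such a cover forces the simplicial volume of $M$ to
vanish. By geometrization, a closed orientable $3$-manifold with zero simplicial
volume is a graph manifold (see \cite{So1} and \cite{AFW}). This proves (i).
\qed

\subsubsection{Case where $M$ is irreducible, and neither Seifert fibered nor
$Sol$}

Put $\Gamma=\pi_1(M)$. By geometrization, $M$ is aspherical and $\Gamma$ is
torsion free and not virtually polycyclic \cite{AFW}. As $M$ is not Seifert
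fibered, $\Gamma$ is acylindrically hyperbolic \cite[Corollary 2.9]{MO}. This
property passes to subgroups of finite index and to infinite commensurated
subgroups \cite{Os}, \cite{MO}, and abelian groups do not have it. Therefore
\begin{equation}\label{comm}
\text{no finite index subgroup of $\Gamma$ commensurates a nontrivial abelian
subgroup of $\Gamma$.}
\end{equation}

For $y\in\hM$, let $\Gamma_t(y)$ be the subgroup generated by the finitely many
elements of $\Gamma$ which move $y$ by at most $t$. If $t\leq\mu$, this group is
virtually nilpotent by Proposition \ref{lower}(b). It then has infinite index, so
it is the fundamental group of an open aspherical $3$-manifold and has
cohomological dimension at most $2$. Hence it is trivial, $\ZZ$, $\ZZ^2$ or the
Klein bottle group.

Take $\cM=M_i$ with $i$ large. By Lemma \ref{balls}, Proposition \ref{lower}(c)
applies with $\eta=C(\nu r_i)^{1/6}$, and this number is as small as we wish. Set
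\[
R=\frac18\log\frac1\eta=\frac1{48}\log\frac1{r_i}-O(1).
\]

\medskip\noindent\textbf{Step 1.} \emph{There is $x\in\hM$ such that
$\Gamma_\eta(x)$ is not cyclic.}

\smallskip
Suppose the contrary. Lift the cover of Proposition \ref{lower}(c) to $\hM$, and
let $K$ be the nerve of the cover by the components of the lifted sets. The group
$\Gamma$ acts on $K$, we have $\dim K\leq2$, and the stabilizer of a simplex
fixes its vertices. A loop contained in a ball of radius $\eta/3$ and based at
its center is homotopic to a product of loops of length at most $\eta$. So every
vertex stabilizer lies in some $\Gamma_\eta(x)$ and is cyclic.

Write $H_*^\Gamma$ for the homology of the Borel construction. A partition of
unity gives an equivariant map $\hM\to K$. As $\hM$ is contractible, it follows
that $H_3^\Gamma(K)\to H_3(\Gamma)=\ZZ$ is onto. Let $K'$ be the subcomplex of
simplices with nontrivial stabilizer. The action on $K-K'$ is free, so
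$H_3^\Gamma(K,K')=0$ for dimension reasons. Hence
$H_3^\Gamma(K')\to H_3(\Gamma)$ is onto as well.

The contribution of the orbit of a component $K_0$ of $K'$ factors through
$H_3(\Gamma_0)$, where $\Gamma_0$ is the stabilizer of $K_0$. Thus
$H_3(\hM/\Gamma_0)=H_3(\Gamma_0)\neq0$ for some $K_0$, and $\Gamma_0$ has finite
index. The vertex stabilizers of $K_0$ are infinite cyclic. They are all
commensurable, because $K_0$ is connected and its edge stabilizers are
nontrivial. So $\Gamma_0$ commensurates each of them, contradicting \eqref{comm}.

\medskip
The group $\Gamma_\eta(x)$ has a subgroup $A\cong\ZZ^2$ of index at most $2$,
which is generated by words of length at most $3$ in the generators of
$\Gamma_\eta(x)$. Choose independent elements $a,b\in A$ moving $x$ by at most
$3\eta$.

\medskip\noindent\textbf{Step 2.} \emph{For every $y\in B(x,R)$, at least
$c\eta^{-1/2}$ elements of $\Gamma$ move $y$ by less than $\mu$, and
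$\Gamma_\mu(y)$ is commensurable with $A$.}

\smallskip
The points $a^ky$ with $0\leq k\leq1/(3\eta)$ lie in $B(x,R+1)$. This ball is
covered by $Ce^{4R}=C\eta^{-1/2}$ sets of diameter less than $\mu$, so one of
these sets contains at least $c\eta^{-1/2}$ of the points. Hence that many powers
of $a$ move $y$ by less than $\mu$. The same holds for $b$. Thus $\Gamma_\mu(y)$
contains a finite index subgroup of $A$. Being $\ZZ^2$ or the Klein bottle group,
it is commensurable with $A$.

\medskip\noindent\textbf{Step 3.} \emph{The length estimate.}

\smallskip
Denote projections to $\cM$ by a bar. Some point of $\cM$ is at distance at least
$R/3$ from $\bar x$. Otherwise $\Gamma$ would be generated by elements $\gamma$
with $\gamma x\in B(x,R)$. Since
$\gamma\Gamma_\mu(x)\gamma^{-1}=\Gamma_\mu(\gamma x)$, these elements
commensurate $A$ by Step 2, and this contradicts \eqref{comm}.

Next, $d(\bar y,\Sigma)<1$ for every $y\in B(x,R)$. Otherwise
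$B(\bar y,1)\subset N$, and the image of $\pi_1(B(\bar y,\mu))$ in $\pi_1(N)$ is
virtually nilpotent, hence cyclic or peripheral. In both cases its image in
$\Gamma$ is cyclic, since meridians are trivial in $\Gamma$. But this image
contains $\Gamma_\mu(y)$, contradicting Step 2.

The function $d(\bar x,\cdot)$ maps $\Sigma_j$ onto an interval of length at most
$\cL_{\cM}(\Sigma_j)$, and we have just shown that the $1$-neighborhoods of these
$l$ intervals cover $[0,R/3]$. So there is a component $\Sigma_j$ which meets
$B(\bar x,R)$ and satisfies, for large $i$,
\[
\cL_{\cM}(\Sigma_j)\geq\frac{R}{3l}-2\geq\frac1{150\,l}\log\frac1{r_i}.
\]

\medskip\noindent\textbf{Step 4.} \emph{The angle estimate.}

\smallskip
For this component, take $y\in\widehat\Sigma_j\cap B(x,R)$ and an embedded arc of
$\Sigma_j$ of length $1/2$ starting at $\bar y$. By Step 2, the arc has at least
$c\eta^{-1/2}$ disjoint lifts in $B(y,1)$. Proposition \ref{lower}(d) gives
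$2\pi-\alpha_{ij}\leq C\eta^{1/2}=O(r_i^{1/12})$. This proves (ii). \qed

\subsubsection{Case where $M$ is a graph manifold}

We tile the complement of a link in $M$ by copies of one polyhedron of small
volume, and then fill the cusps. The polyhedron is a Lambert cube in which two
edges have shrunk to ideal vertices. A similar gluing by reflections was used
in \cite{Yo} to produce a different degeneration.

\medskip\noindent\textbf{Step 1.} \emph{The polyhedron.}

\smallskip
For $0<\varepsilon\leq1/2$, let $P_\varepsilon$ be the subset of the upper
half-space $\{(x,y,t):t>0\}$ defined by
\[
0\leq x\leq1,\qquad 0\leq y\leq\varepsilon,\qquad
(x-1)^2+y^2+t^2\geq1,\qquad x^2+(y-\varepsilon)^2+t^2\geq\varepsilon^2 .
\]
The last two conditions say that $t^2\geq2m-x^2-y^2$, where
$m=\max\{x,\varepsilon y\}$. There are two ideal vertices, $0$ and $\infty$, and
four finite vertices, which lie over $(1,0)$, $(1,\varepsilon)$,
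$(\varepsilon^2,\varepsilon)$ and $(0,\varepsilon)$. All dihedral angles are
right, except along the edge $e$ where the large hemisphere meets
$\{y=\varepsilon\}$. This edge has angle $\arccos\varepsilon$ and length
$\operatorname{arccosh}(1/\varepsilon)$.

Considering separately $x\leq1/2$ and $x\geq1/2$, one finds $x^2+y^2\leq3m/2$.
Hence $2m-x^2-y^2\geq(x+\varepsilon y)/4$, and
\begin{equation}\label{smallvol}
\Vol P_\varepsilon\leq\int_0^\varepsilon\!\!\int_0^1
\frac{2\,dx\,dy}{x+\varepsilon y}
=O\Big(\varepsilon\log\frac1\varepsilon\Big).
\end{equation}

Identify $P_\varepsilon$ topologically with the cube $[0,1]^2\times[-1,1]$, with
coordinates $(p,q,w)$, minus the two closed edges $\{p=1,w=1\}$ and
$\{q=1,w=-1\}$. The faces correspond as follows:
\[
\begin{array}{c|c|c|c|c|c}
p=0&p=1&q=0&q=1&w=1&w=-1\\ \hline
\text{large hemisphere}&x=0&y=\varepsilon&y=0&x=1&\text{small hemisphere}
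\end{array}
\]
Then $e=\{p=q=0\}$.

\medskip\noindent\textbf{Step 2.} \emph{A normal form for $M$.}

\smallskip
This step is a variant of the usual plumbing description. Cut $M$ along tori into
pieces $F\times S^1$, where each $F$ is a compact planar surface with nonempty
boundary. Orient the factors compatibly with $M$. Each boundary torus gets a
basis $(b,f)$, consisting of a boundary curve of $F$ and the fiber, and the
gluing matrices have determinant $-1$. Put
\[
J=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
B_k=\begin{pmatrix}-1&0\\k&1\end{pmatrix}J
=\begin{pmatrix}0&-1\\1&k\end{pmatrix}.
\]
The matrices $B_0$ and $B_{-1}$ have orders $4$ and $3$, and they generate
$SL_2(\ZZ)$. So every gluing matrix can be written as $JB_{k_1}\cdots B_{k_n}$.
Appending $B_{-1}^3$ if necessary, we take $n$ odd.

Replace the corresponding torus by a chain of $n$ copies of $T^2\times[0,1]$.
Each copy is viewed as a circle bundle over an annulus, with boundary bases
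$(b,f)$ and $(b',f)$ satisfying $b+b'=kf$ for the appropriate $k$. Now all gluing
matrices are equal to $J$. Since each $n$ is odd, the pieces can be colored black
and white so that adjacent pieces have different colors. If we remove any
nonempty finite set of fibers from a piece, the curves $b$ extend to a section.
The piece then becomes $F^\circ\times S^1$, compatibly with its boundary bases,
where $F^\circ$ is a punctured planar surface.

\medskip\noindent\textbf{Step 3.} \emph{The tiling.}

\smallskip
For a piece with $d$ boundary tori, choose a connected $4$-valent graph in $S^2$
with $d$ vertices, for instance a cycle with doubled edges. Realize $F^\circ$ by
removing from $S^2$ a small open disk about each vertex and the center of each
face. The barycentric subdivision tiles $F^\circ$ by squares with one corner
missing. We obtain a folding map
\[
(\xi,\omega):F^\circ\longrightarrow[0,1]^2-\{(1,1)\},
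\]
which is a homeomorphism on each tile, and for which $\{\xi=0\}$ is the remaining
part of the graph and $\{\omega=0\}=\partial F^\circ$. Four tiles meet at the
midpoint of each edge of the graph, and eight tiles lie along each boundary
circle.

Write $S^1=\RR/8\ZZ$, and let $[t]\in[0,1]$ be the distance from $t$ to $2\ZZ$.
Parametrize each oriented boundary circle of $F^\circ$ by $s\in\RR/8\ZZ$ so that
$\xi=[s]$. Map $F^\circ\times S^1$ to $P_\varepsilon$ by
\[
(p,q,w)=(\xi,[t],\omega)\ \text{ on black pieces},\qquad
(p,q,w)=([t],\xi,-\omega)\ \text{ on white pieces}.
\]
These maps are compatible with the gluings $(s,t)\mapsto(t,s)$. If $\Sigma'$
denotes the link of removed fibers, they define a map
$M-\Sigma'\to P_\varepsilon$. It tiles $M-\Sigma'$ by a finite number of copies
of $P_\varepsilon$, independent of $\varepsilon$. Adjacent copies are glued by
the identity of a face, and there are four copies around each edge and eight
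around each finite vertex.

Pull back the hyperbolic metric. It is nonsingular outside the preimage
$\Sigma''$ of $e$. The edge $e$ is orthogonal to the faces at its ends, so
$\Sigma''$ is a geodesic link, with cone angle
\[
4\arccos\varepsilon=2\pi-4\arcsin\varepsilon .
\]
Horospheres about the ideal vertices match under the gluings, so the ends are
complete cusps. We have obtained a cone structure on $(M,\Sigma)$, where
$\Sigma=\Sigma'\sqcup\Sigma''$ does not depend on $\varepsilon$, with angle zero
along $\Sigma'$. Its singular length is $O(\log(1/\varepsilon))$, and its volume
is $O(\varepsilon\log(1/\varepsilon))$ by \eqref{smallvol}.

\medskip\noindent\textbf{Step 4.} \emph{Filling the cusps.}

\smallskip
We use the local deformation theorem of Hodgson and Kerckhoff in the form given
in \cite[Corollary 2.1.2]{Koj} (see also \cite[Theorem 1.1]{Yo}). It states that
an orientable hyperbolic cone-manifold of finite volume, with angles in
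$[0,2\pi]$ along a link, has small deformations realizing all nearby angles. Here
angle zero means a cusp with a prescribed meridian.

Keep the angles along $\Sigma''$ and give $\Sigma'$ a small positive angle. As in
hyperbolic Dehn filling \cite{Th}, when this angle tends to zero the volume and
the length of $\Sigma''$ converge to their initial values, and the length of
$\Sigma'$ tends to zero. So for $\varepsilon=1/i$ we find a closed cone-manifold
$M_i$ with topological type $(M,\Sigma)$ such that
\[
\Vol M_i=O\Big(\varepsilon\log\frac1\varepsilon\Big),\qquad
\cL_{M_i}(\Sigma_j)=O\Big(\log\frac1\varepsilon\Big),\qquad
2\pi-\alpha_{ij}\geq\varepsilon .
\]
Since $V(r_i)\leq\Vol M_i$, we have $r_i^4\leq\varepsilon$ for large $i$.
Discarding the first terms, we obtain (iii). This completes the proof of Theorem
\ref{main}. \qed

\section{Applications}

\subsection{Proof of Corollary \ref{thurston}}

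A closed hyperbolic manifold is not a graph manifold, so the first assertion
follows from Theorem \ref{main}(i).

If $Z$ has dimension $3$, the volumes of the balls $B(p_i,1)$ are bounded away
from zero \cite{BGP}. Fix $R>0$. By Proposition \ref{lower}(a), there is $c_R>0$,
independent of $i$, such that $\Vol B(y,s)\geq c_Rs^3$ for all $y\in B(p_i,R)$
and $s\leq1/4$. By Theorem \ref{tube}, a $2s$-separated subset of
$\Sigma\cap B(p_i,R)$ has at most $36\pi\nu/(c_Rs^2)$ points. Passing to the
limit, each bounded subset of $\Sigma_Z$ is covered by $O(s^{-2})$ balls of
radius $3s$, so its two dimensional Hausdorff measure is finite. Nonempty open
subsets of $Z$ have Hausdorff dimension $3$, hence the closed set $\Sigma_Z$ is
nowhere dense. \qed

\subsection{Volume of cone-manifolds and of representations}

\begin{corollary}\label{volume}
A sequence $M_i$ of hyperbolic cone-manifolds with topological type $(M,\Sigma)$
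collapses if and only if $\Vol M_i\to0$.
\end{corollary}

\begin{proof}
One implication follows from $V(r_i)\leq\Vol M_i$. For the other, fix a relative
fundamental cycle $\sum_{k=1}^na_k\tau_k$ of the exterior of $\Sigma$. Straighten
it in $\cM=M_i$, and define $u_k$ as in the proof of Theorem \ref{tube}. Let
$F\subset\cM$ be the projection of the centers of the $4n$ faces. For $R\geq1$
put $\phi=\min\{1,d(\cdot,F)/R\}$. Formula \eqref{degree} holds for $\phi$ by
dominated convergence. By Proposition \ref{isop} and Lemma \ref{triangle}, we
have $\int|u_k|\leq2\pi$ and
\[
2\int|\tilde\phi\,u_k|\leq\int\tilde\phi\,|\nabla u_k|+\frac1R\int|u_k|
\leq\frac CR .
\]
Since $\phi=1$ outside $B_{\cM}(F,R)$, Lemma \ref{balls} and Proposition
\ref{lower}(a) give
\[
\Vol M_i\leq\Vol B_{M_i}(F,R)+\int\phi
\leq Cn\,V(R)\sqrt{\nu r_i}+\frac CR\sum_k|a_k| .
\]
Let $i\to\infty$, and then $R\to\infty$.
\end{proof}

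Suppose finally that the holonomies of $M_i$ converge to a representation
$\rho_\infty$. As recalled in \cite[\S4.2]{Bar}, the volumes of $M_i$ then
converge to the volume of $\rho_\infty$, and it is observed there that the
sequence collapses if this volume is zero. Corollary \ref{volume} gives the
converse, so the limit representation alone determines whether the sequence
collapses.

\begin{thebibliography}{99}

\bibitem{AFW} M. Aschenbrenner, S. Friedl and H. Wilton, \emph{3-manifold
groups}, European Mathematical Society, 2015.

\bibitem{Bar} A. P. Barreto, \emph{Deformations of hyperbolic cone-structures:
study of the collapsing case}, arXiv:1201.2923.

\bibitem{Bar2} A. P. Barreto, \emph{Deformation of three-dimensional hyperbolic
cone structures: the noncollapsing case}, Pacific J. Math. \textbf{268} (2014),
1--21.

\bibitem{BH} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive
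curvature}, Springer, 1999.

\bibitem{BGP} Yu. Burago, M. Gromov and G. Perelman, \emph{A. D. Alexandrov
spaces with curvature bounded below}, Russian Math. Surveys \textbf{47} (1992),
1--58.

\bibitem{BZ} Yu. Burago and V. Zalgaller, \emph{Geometric inequalities},
Springer, 1988.

\bibitem{Dan} J. Danciger, \emph{A geometric transition from hyperbolic to
anti-de Sitter geometry}, Geom. Topol. \textbf{17} (2013), 3077--3134.

\bibitem{EG} L. C. Evans and R. F. Gariepy, \emph{Measure theory and fine
properties of functions}, CRC Press, 1992.

\bibitem{FY} K. Fukaya and T. Yamaguchi, \emph{The fundamental groups of almost
nonnegatively curved manifolds}, Ann. of Math. \textbf{136} (1992), 253--333.

\bibitem{Gr1} M. Gromov, \emph{Volume and bounded cohomology}, Publ. Math.
IH\'ES \textbf{56} (1982), 5--99.

\bibitem{Gr2} M. Gromov, \emph{Sign and geometric meaning of curvature}, Rend.
Sem. Mat. Fis. Milano \textbf{61} (1991), 9--123.

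\bibitem{Gu} L. Guth, \emph{Volumes of balls in Riemannian manifolds and Uryson
width}, J. Topol. Anal. \textbf{9} (2017), 195--219.

\bibitem{Ha} P. Hartman, \emph{Geodesic parallel coordinates in the large},
Amer. J. Math. \textbf{86} (1964), 705--727.

\bibitem{HPS} M. Heusener, J. Porti and E. Su\'arez, \emph{Regenerating singular
hyperbolic structures from Sol}, J. Differential Geom. \textbf{59} (2001),
439--478.

\bibitem{HK} C. Hodgson and S. Kerckhoff, \emph{Rigidity of hyperbolic
cone-manifolds and hyperbolic Dehn surgery}, J. Differential Geom. \textbf{48}
(1998), 1--59.

\bibitem{Koj} S. Kojima, \emph{Deformations of hyperbolic 3-cone-manifolds},
J. Differential Geom. \textbf{49} (1998), 469--516.

\bibitem{MO} A. Minasyan and D. Osin, \emph{Acylindrical hyperbolicity of groups
acting on trees}, Math. Ann. \textbf{362} (2015), 1055--1105.

\bibitem{Os} D. Osin, \emph{Acylindrically hyperbolic groups}, Trans. Amer.
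Math. Soc. \textbf{368} (2016), 851--888.

\bibitem{Oss} R. Osserman, \emph{A note on Hayman's theorem on the bass note of
a drum}, Comment. Math. Helv. \textbf{52} (1977), 545--555.

\bibitem{Pet} A. Petrunin, \emph{An upper bound for the curvature integral},
St. Petersburg Math. J. \textbf{20} (2009), 255--265.

\bibitem{Por} J. Porti, \emph{Regenerating hyperbolic cone 3-manifolds from
dimension 2}, Ann. Inst. Fourier \textbf{63} (2013), 1971--2015.

\bibitem{SY} T. Shioya and T. Yamaguchi, \emph{Volume collapsed three-manifolds
with a lower curvature bound}, Math. Ann. \textbf{333} (2005), 131--155.

\bibitem{So1} T. Soma, \emph{The Gromov invariant of links}, Invent. Math.
\textbf{64} (1981), 445--454.

\bibitem{So2} T. Soma, \emph{Existence of ruled wrappings in hyperbolic
3-manifolds}, Geom. Topol. \textbf{10} (2006), 1173--1184.

\bibitem{Th} W. Thurston, \emph{The geometry and topology of three-manifolds},
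Princeton lecture notes, 1979.

\bibitem{Yo} K. Yoshida, \emph{Degeneration of 3-dimensional hyperbolic cone
structures with decreasing cone angles}, arXiv:1909.06622.

\end{thebibliography}

\end{document}
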